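\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

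\title[Pinching and generic collapses on flag manifolds]{Lorentzian pinching and generic collapses of the homogeneous Ricci flow on flag manifolds of $SU(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invariant metric on a flag manifold of $SU(N)$ with $s$ blocks is given by a symmetric $s\times s$ matrix with zero diagonal. We prove, for every $s$, that the Ricci flow preserves the Lorentzian signature of this matrix and the triangle inequalities between its entries. We also prove a pinching estimate of Hamilton--Ivey type, which pushes Lorentzian matrices towards Euclidean distance matrices.

As a consequence, we determine the generic behavior of the flow in the region defined by these two conditions, which contains the normal metric and all invariant K\"ahler metrics. For $s\ge3$ every Einstein metric in the region is unstable. Almost every orbit in it collapses a single Grassmannian fiber, converges to a Riemannian metric on the base, and repeats this until only a point is left. No classification of Einstein metrics is used.
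\end{abstract}

\section{Introduction}

A basic question about Hamilton's Ricci flow \cite{hamilton82} is which singularities form from a generic initial metric. On a compact homogeneous space the flow is a system of ordinary differential equations, and the question asks for its attractors and their basins. Even in this setting, global answers have mostly been limited to spaces with very few invariant metrics, where all equilibria can be computed.

Here we study the question on the flag manifolds
\[
\F=SU(N)/S(U(n_1)\times\cdots\times U(n_s)),\qquad N=n_1+\cdots+n_s,
\]
with an arbitrary number $s$ of blocks. An invariant metric consists of one positive number $x_{ij}=x_{ji}$ for each pair of blocks. Our method is to arrange these numbers in a matrix $X=(x_{ij})$ with zero diagonal, and to read it as a configuration of $s$ points in a Lorentz space. The Ricci tensor has a hidden positivity with respect to this configuration.

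Spaces with two isotropy summands were treated by Buzano \cite{buzano}. Grama, Martins, Patr\~ao, Seco and Speran\c{c}a \cite{gmpss} introduced the projected Ricci flow and described its phase portrait and its collapses for all flag manifolds with three summands, which includes our case $s=3$. They proposed four or more summands as a further direction. Equilibria and ancient solutions on flag manifolds were studied in \cite{ac11,ac21}. For general homogeneous spaces, B\"ohm \cite{bohm} proved that finite time singularities are of Type I, and that blow-ups subconverge to the product of a compact Einstein space and a flat factor. This leaves open which Einstein factors occur generically.

Two difficulties appear when $s$ grows. First, the equilibria are unknown. The full flag manifold $SU(6)/T^5$ already has at least $35$ non-homothetic invariant Einstein metrics \cite{bf}, and their finiteness for general $s$ is a case of the conjecture of B\"ohm, Wang and Ziller \cite{bwz}. Lauret \cite{lauret} points out that instability is the expected behavior of invariant Einstein metrics, although a general result is lacking. It has been verified for explicitly known metrics, such as the normal metric when all blocks have the same size \cite{lauret} and the Einstein metrics with $s=3$ \cite{gmpss,lauretwill}. Second, the usual curvature conditions do not provide invariant regions: positive sectional curvature and positive Ricci curvature can both be lost on the Wallach spaces \cite{bohmwilking,cheungwallach}.

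We work with the following three regions. Each has nonempty interior in the space of invariant metrics and is invariant under scaling, so it defines a region for the projected Ricci flow.

\begin{center}
\begin{tabular}{c|l|l}
Region & Name & Condition\\ \hline\hline
$\cL$ & Lorentzian & $X$ has exactly one positive eigenvalue\\ \hline
$\cE$ & Euclidean & $x_{ij}=|y_i-y_j|^2$ for points $y_i$ of a Euclidean space\\ \hline
$\cT$ & triangular & $x_{ij}\le x_{ik}+x_{kj}$ for all $i,j,k$
\end{tabular}
\end{center}

\smallskip\noindent
We have $\cE\subset\cL$. The convex cone $\cE\cap\cT$ contains the normal metric in its interior, as well as every invariant K\"ahler metric. For $s=3$ the region $\cL$ consists of all invariant metrics, and $\cT$ is the central triangle in the phase portrait of \cite{gmpss}.

Our main results are the following. We write $J$ for the matrix with all entries equal to $1$. The normalization of the $x_{ij}$ is fixed in Section \ref{sec:prelim}.

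\begin{maintheorem}[Section \ref{sec:pinching}]\label{main1}
The regions $\cL$, $\cE$ and $\cT$ are forward invariant under the Ricci flow. Moreover, if a solution starts in $\cL$ at time $0$, then
\[
X(t)+Nt\,J\quad\text{has exactly one positive eigenvalue}
\]
as long as the solution exists. Every Einstein metric in $\cL$ belongs to $\cE$.
\end{maintheorem}

The estimate plays the role that the Hamilton--Ivey estimate \cite{hamilton95,ivey} has in dimension three. It forces the shrinking fibers of a singularity into the smaller cone $\cE$, where we can control the second variation of the scalar curvature.

\begin{maintheorem}[Section \ref{sec:einstein}]\label{main2}
Let $s\ge3$. Every Einstein metric in $\cL\cap\cT$ is unstable: the Hessian of the scalar curvature, restricted to the invariant metrics of the same volume, has a positive direction. If all blocks have the same size, as for the full flag manifolds, this holds for every Einstein metric in $\cL$.
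\end{maintheorem}

We call a singularity a \emph{simple collapse} if exactly one coefficient $x_{ij}$ tends to zero, at the rate $2(n_i+n_j)(T-t)$. The blocks $i$ and $j$ then merge, and the shrinking fiber is the Grassmannian $Gr_{n_i}(\C^{n_i+n_j})$. See Definition \ref{def:simple} for the precise form that we use.

\begin{maintheorem}[Sections \ref{sec:collapse} and \ref{sec:basins}]\label{main3}
Every solution starting in $\cL$ converges at its singular time, in the Gromov--Hausdorff sense, to a point or to an invariant Riemannian metric on a flag manifold with fewer blocks. The flow can be restarted from this limit.

There is an open set of metrics, whose complement in $\cL\cap\cT$ has measure zero, on which the restarted flow undergoes exactly $s-1$ singularities, all of them simple collapses, and ends at a point. Each of the $s!(s-1)!/2^{s-1}$ possible orders of merging the blocks occurs on a nonempty open subset of $\cE\cap\cT$.

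If all blocks have the same size, then the first singularity is a simple collapse on an open set whose complement in $\cL$ has measure zero.
\end{maintheorem}

In particular, for $s\ge3$ almost no orbit of the projected flow in $\cL\cap\cT$ converges to an Einstein metric on $\F$. This is a feature of the group $SU(N)$. On the exceptional flag manifolds of Type I in \cite{gmpss}, the K\"ahler--Einstein metric is an attractor.

These results do not cover all invariant metrics when $s\ge4$. We do not know whether Theorems \ref{main2} and \ref{main3} remain true outside the stated regions, see Remark \ref{rem:open}.

The general tools are the pinching estimate (Section \ref{sec:pinching}) and a collapsing theorem (Section \ref{sec:collapse}). The second variation is studied in Section \ref{sec:einstein}, and the three ingredients are combined in Section \ref{sec:basins}. We begin by recalling the equations of the flow and some facts about distance matrices.

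\section{Preliminaries}\label{sec:prelim}

\subsection{The Ricci flow of invariant metrics}
Let $s\ge2$. The isotropy representation of $\F$ is the sum of $\binom s2$ pairwise inequivalent irreducible summands $\m_{ij}$, $i<j$. The summand $\m_{ij}$ consists of the skew-Hermitian matrices supported on the blocks $(i,j)$ and $(j,i)$, and has dimension $2n_in_j$. With $Q(Z,W)=-\tr(ZW)$, the invariant metrics and their Ricci tensors are
\[
g=\sum_{i<j}x_{ij}\,Q|_{\m_{ij}},\qquad \Ric(g)=\frac12\sum_{i<j}R_{ij}\,Q|_{\m_{ij}},
\]
where $x_{ij}=x_{ji}>0$ and
\begin{equation}\label{eq:ricci}
R_{ij}=2N+\sum_{l\ne i,j}n_l\,\frac{x_{ij}^2-x_{il}^2-x_{jl}^2}{x_{il}x_{jl}}.
\end{equation}
See \cite{arvanitoyeorgos,sakane}, or \cite[Section 5.1]{gmpss} for $s=3$, where the reference form is $2NQ$. We identify $g$ with $x=(x_{ij})$ and with the matrix $X$, and set $x_{ii}=R_{ii}=0$. The Ricci flow $\partial_tg=-2\Ric(g)$ becomes
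\begin{equation}\label{eq:flow}
\dot x_{ij}=-R_{ij}(x),
\end{equation}
and $x$ is Einstein if and only if $R(x)=\lambda x$. The projected Ricci flow of \cite{gmpss} is, up to a change of time, the evolution of $x/\sum_{i<j}x_{ij}$.

The Ricci tensor depends linearly on the block sizes. More precisely,
\begin{equation}\label{eq:RV}
R=\sum_{l=1}^s n_lV_l,
\end{equation}
where $V_l$ is the symmetric matrix with zero diagonal given by
\begin{equation}\label{eq:V}
V_l(i,j)=\frac{x_{ij}^2-(x_{il}-x_{jl})^2}{x_{il}x_{jl}}\quad(i,j\ne l),\qquad V_l(l,j)=2\quad(j\ne l).
\end{equation}
If $x_{ij}$ is the largest coefficient, then all $V_l(i,j)$ are positive and $R_{ij}\ge4$. Hence $\max x_{ij}$ decreases at a definite rate. Every solution of \eqref{eq:flow} is therefore bounded and has a finite maximal time $T$, and every Einstein metric has $\lambda>0$.

The scalar curvature $S=\sum_{i<j}n_in_jR_{ij}/x_{ij}$ can be written in two ways:
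\begin{align}
S&=2N\sum_{i<j}\frac{n_in_j}{x_{ij}}-\sum_{i<j<l}n_in_jn_l\,\frac{x_{ij}^2+x_{il}^2+x_{jl}^2}{x_{ij}x_{il}x_{jl}}\label{eq:S1}\\
&=2\sum_{i<j}\frac{n_in_j(n_i+n_j)}{x_{ij}}+\sum_{i<j<l}n_in_jn_l\,\frac{\Delta(x_{ij},x_{il},x_{jl})}{x_{ij}x_{il}x_{jl}},\label{eq:S2}
\end{align}
where $\Delta(u,a,b)=2(ua+ub+ab)-u^2-a^2-b^2$. Along the flow we have $\dot S=2|\Ric|^2\ge2S^2/\dim\F$, so that
\begin{equation}\label{eq:Sbound}
S(t)\le\frac{\dim\F}{2(T-t)}.
\end{equation}
In the coordinates $w_{ij}=\log x_{ij}$, consider the analytic function
\begin{equation}\label{eq:Phi}
\Phi_\lambda=S+\lambda\sum_{i<j}n_in_jw_{ij},\qquad
\frac{\partial\Phi_\lambda}{\partial w_{ij}}=n_in_j\Big(\lambda-\frac{R_{ij}}{x_{ij}}\Big).
\end{equation}
Its critical points are the solutions of $R(x)=\lambda x$. The sum $\sum n_in_jw_{ij}$ is the logarithm of the volume, up to an additive constant.

\subsection{Distance matrices}
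Let $\one=(1,\dots,1)\in\R^s$. For $c\ge0$ define
\[
\cL_c=\{x:\ X+cJ\text{ has exactly one positive eigenvalue}\},\qquad\cL=\cL_0.
\]
The matrix $X+cJ$ always has at least one positive eigenvalue. So these sets are closed in the space of metrics, they decrease with $c$, and the condition passes to principal submatrices of order at least $2$.

By a theorem of Schoenberg \cite{schoenberg}, $x\in\cE$ if and only if the quadratic form $X$ is nonpositive on $\one^\perp$. The interior of $\cE$ corresponds to affinely independent points $y_i$. It follows that
\begin{equation}\label{eq:E}
\cE=\bigcap_{c\ge0}\cL_c.
\end{equation}
Indeed, if $x\in\cE$ then $X+cJ$ is nonpositive on a hyperplane. If $X$ is positive on some $f\in\one^\perp$, then $X+cJ$ is positive definite on the span of $f$ and $\one$ for large $c$.

\begin{example}
The metrics in $\cE$ are exactly those induced by equivariant embeddings of $\F$ into a sum of copies of the adjoint representation. The coordinates of the points $y_i$ are the eigenvalues of the block scalar matrices whose joint orbit is taken. The normal metric corresponds to a regular simplex. The invariant K\"ahler metrics are $x_{ij}=|a_i-a_j|$ with distinct real numbers $a_i$. They lie in $\cT$, and also in $\cE$, because $|a_i-a_j|$ is the squared $L^2$ distance between the indicator functions of $(-\infty,a_i)$ and $(-\infty,a_j)$.
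\end{example}

\section{A pinching result}\label{sec:pinching}

The proof of Theorem \ref{main1} has two parts. In both, we prove the required inequality separately for each term $V_l$ of \eqref{eq:RV}.

\subsection{Proving that $\cL$ is invariant}
The following lemma contains the positivity mentioned in the introduction.

\begin{lemma}\label{lem:key}
Let $c>0$ and $x\in\cL_c$. Let $f\in\R^s$ satisfy $(X+cJ)f=0$, and put $\sigma=\sum_if_i$. Then, for every $l$,
\[
f^{\mathsf T}V_lf\ \ge\ \sigma^2+\frac{(2f_l-\sigma)^2}{s-1}.
\]
In particular, $f^{\mathsf T}Rf>N\sigma^2$ if $s\ge3$ and $f\ne0$.
\end{lemma}

\begin{proof}
The matrix $X+cJ$ induces a nondegenerate form $\langle\cdot,\cdot\rangle$ on the quotient $W=\R^s/\ker(X+cJ)$, of signature $(1,d)$ with $1\le d\le s-1$. The images $p_i\in W$ of the standard basis satisfy
\[
\langle p_i,p_j\rangle=x_{ij}+c,\qquad\sum_if_ip_i=0.
\]
Fix $l$ and put $v_i=p_i-p_l$. Then
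\[
\langle v_i,p_l\rangle=x_{il},\qquad\langle v_i,v_j\rangle=x_{ij}-x_{il}-x_{jl},\qquad\sum_{i\ne l}f_iv_i=-\sigma p_l.
\]
For $i,j\ne l$, including the case $i=j$, we can rewrite \eqref{eq:V} as
\begin{equation}\label{eq:Vgram}
V_l(i,j)=\frac{\langle v_i,v_j\rangle^2}{x_{il}x_{jl}}+2\langle v_i,v_j\rangle\Big(\frac1{x_{il}}+\frac1{x_{jl}}\Big)+4.
\end{equation}
Multiply by $f_if_j$ and sum over $i,j\ne l$. Since $\sum_{j\ne l}f_j\langle v_i,v_j\rangle=-\sigma x_{il}$, the second term of \eqref{eq:Vgram} contributes $-4\sigma(\sigma-f_l)$. The third term contributes $4(\sigma-f_l)^2$. The $l$-th row and column of $V_l$ add $4f_l(\sigma-f_l)$ to $f^{\mathsf T}V_lf$. These three quantities sum to zero. Therefore
\[
f^{\mathsf T}V_lf=\sum_{i,j\ne l}f_if_j\frac{\langle v_i,v_j\rangle^2}{x_{il}x_{jl}}=\tr(A^2),
\qquad\text{where}\quad A=\sum_{i\ne l}\frac{f_i}{x_{il}}\langle v_i,\cdot\rangle\,v_i.
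\]

The operator $A$ is self-adjoint on $W$. In an indefinite space this does not imply $\tr(A^2)\ge0$. However,
\[
Ap_l=\sum_{i\ne l}f_iv_i=-\sigma p_l,\qquad\langle p_l,p_l\rangle=c>0.
\]
So $A$ preserves the negative definite space $p_l^\perp$ and has $d$ real eigenvalues on it. Since $\langle v_i,v_i\rangle=-2x_{il}$, we have $\tr A=-2(\sigma-f_l)$, so the sum of these eigenvalues is $2f_l-\sigma$. The Cauchy--Schwarz inequality gives $\tr(A^2)\ge\sigma^2+(2f_l-\sigma)^2/d$.

By \eqref{eq:RV} we get $f^{\mathsf T}Rf\ge N\sigma^2$, and equality forces $f_l=\sigma/2$ for all $l$. Then $\sigma=s\sigma/2$, which for $s\ge3$ implies $f=0$.
\end{proof}

\begin{theorem}\label{thm:pinching}
If $x(0)\in\cL_c$ for some $c\ge0$, then $x(t)\in\cL_{c+Nt}$ for all $t\in[0,T)$.
\end{theorem}

\begin{proof}
For $s=2$ every metric lies in $\cE$, so assume $s\ge3$. Put $Y(t)=X(t)+(c+Nt)J$.

Suppose first that $Y(0)$ is invertible. We claim that $Y(t)$ stays invertible, so that its signature does not change. Otherwise let $t_0>0$ be the first time when it has a kernel, and let $f\ne0$ lie in this kernel. By continuity, $Y(t_0)$ has exactly one positive eigenvalue. Let $e$ be a corresponding eigenvector. By Lemma \ref{lem:key},
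\[
-\gamma:=\frac{d}{dt}\Big|_{t_0}f^{\mathsf T}Y(t)f=N\sigma^2-f^{\mathsf T}Rf<0.
\]
For small $h>0$, the form $Y(t_0-h)$ has, on the vectors $e$ and $f$, the Gram matrix
\[
\begin{pmatrix}e^{\mathsf T}Y(t_0)e+O(h)&O(h)\\ O(h)&\gamma h+O(h^2)\end{pmatrix},
\]
which is positive definite. Thus $Y(t_0-h)$ has two positive eigenvalues, a contradiction.

In general, let $e$ be the Perron eigenvector of $Y(0)$, whose entries are positive. Replace $x_{ij}(0)$ by $x_{ij}(0)+\epsilon e_ie_j$ for $i\ne j$. This replaces $Y(0)$ by
\[
\big(Y(0)+\epsilon\,ee^{\mathsf T}\big)-\epsilon\,\mathrm{diag}(e_1^2,\dots,e_s^2).
\]
The first matrix has exactly one positive eigenvalue, so the difference has $s-1$ negative eigenvalues and one positive eigenvalue. The previous case applies to the new initial metric. Let $\epsilon\to0$ and use continuous dependence on initial conditions.
\end{proof}

\begin{corollary}\label{cor:E}
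The regions $\cL$ and $\cE$ are forward invariant, and every Einstein metric in $\cL$ belongs to $\cE$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:pinching} and \eqref{eq:E}. If $x\in\cL$ and $R(x)=\lambda x$, then $x(t)=(1-\lambda t)x$, so $x\in\cL_{Nt/(1-\lambda t)}$. Let $t\to1/\lambda$.
\end{proof}

\subsection{Proving that $\cT$ is invariant}
If $x\in\cT$, any three distinct indices $i,j,l$ span a possibly degenerate plane triangle with side lengths $x_{ij},x_{il},x_{jl}$. Denoting by $\theta_l$ its angle at $l$, the law of cosines gives
\begin{equation}\label{eq:cos}
V_l(i,j)=2-2\cos\theta_l.
\end{equation}
In particular $R_{ij}\ge2(n_i+n_j)$, so all metrics in $\cT$ have positive Ricci curvature.

\begin{proposition}\label{prop:T}
The region $\cT$ is forward invariant.
\end{proposition}

\begin{proof}
By the invariance criterion for closed sets \cite{brezis}, it suffices to show that $R_{ij}\ge R_{ik}+R_{kj}$ whenever $x\in\cT$ and $x_{ij}=x_{ik}+x_{kj}$, with $i,j,k$ distinct. We prove that
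\[
D_l=V_l(i,j)-V_l(i,k)-V_l(k,j)\ge0
\]
for every $l$. For $l=k$ we have $D_l=4-2-2=0$, and for $l=i$ or $l=j$ we have $D_l=2-2-0=0$.

For the remaining $l$, write $p=x_{ik}$, $q=x_{kj}$, $a=x_{il}$, $b=x_{jl}$, $z=x_{kl}$, and put $\alpha=a-z$, $\beta=b-z$. Then
\begin{align*}
abz\,D_l&=z\big((p+q)^2-(\alpha-\beta)^2\big)-b(p^2-\alpha^2)-a(q^2-\beta^2)\\
&=2zpq+(a+b)\alpha\beta-p^2\beta-q^2\alpha\\
&=(a+b-p-q)(pq+\alpha\beta)+(p+q)(p-\alpha)(q-\beta).
\end{align*}
The triangle inequalities give $a+b\ge p+q$, $|\alpha|\le p$ and $|\beta|\le q$. Hence every factor in the last line is nonnegative.
\end{proof}

This completes the proof of Theorem \ref{main1}.

\section{A collapsing result}\label{sec:collapse}

The collapsing theorem of \cite[Section 3]{gmpss} describes the Gromov--Hausdorff limit of a family of invariant metrics that converges as a tensor. In that generality the limit need not be Riemannian. For solutions in $\cL$, the pinching estimate shows that the tensors do converge and that the limit is Riemannian. It also gives a unique limit for the rescaled fibers, which complements the subconvergence proved in \cite{bohm}.

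A partition of $\{1,\dots,s\}$ into classes $I$ defines a homogeneous fibration
\[
\prod_I\F_I\longrightarrow\F\overset{\pi}{\longrightarrow}\overline\F.
\]
Here $\overline\F$ is the flag manifold with blocks $\sum_{i\in I}n_i$, and $\F_I$ is the flag manifold with blocks $(n_i)_{i\in I}$. A flag manifold with one block is a point. We write $i\sim j$ when $i$ and $j$ lie in the same class.

\begin{theorem}\label{thm:collapse}
Let $x(t)$, $t\in[0,T)$, be a maximal solution with $x(0)\in\cL$.
\begin{enumerate}[(i)]
\item The limit $x(T)=\lim_{t\to T}x(t)$ exists. The relation $x_{ij}(T)=0$ defines a partition with fewer than $s$ classes, and $x(T)$ is the pullback of an invariant Riemannian metric $\bar x$ on $\overline\F$. If $\overline\F$ is not a point, then $\bar x\in\cL$.
\item $(\F,x(t))$ converges to $(\overline\F,\bar x)$ in the Gromov--Hausdorff sense.
\item For each class $I$ with $|I|\ge2$, the metrics $\big(x_{ij}(t)/(T-t)\big)_{i,j\in I}$ converge to an Einstein metric $\xi^I\in\cE$ on $\F_I$, with $\lambda=1$.
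\end{enumerate}
If moreover $x(0)\in\cT$, then $\bar x$ and all $\xi^I$ satisfy the triangle inequalities.
\end{theorem}

The last assertion follows from Proposition \ref{prop:T} by taking limits. We prove the others in two steps. The letter $C$ denotes positive constants which depend on the solution but not on $t$.

\subsection{The limit of the metric}

\begin{lemma}\label{lem:estimates}
For $t\in[T/2,T)$ and distinct indices $i,j,l$ we have
\begin{gather}
|\sqrt{x_{il}}-\sqrt{x_{jl}}|\le C\sqrt{x_{ij}},\label{eq:est1}\\
x_{ij}\ge(T-t)/C,\label{eq:est2}\\
|R_{ij}|\le C\sqrt{x_{ij}/(T-t)}.\label{eq:est3}
\end{gather}
\end{lemma}

\begin{proof}
Write $u=x_{ij}$, $a=x_{il}$, $b=x_{jl}$. By Theorem \ref{thm:pinching}, $x(t)\in\cL_c$ with $c=NT/2$. The principal submatrix of $X+cJ$ on $\{i,j,l\}$ has exactly one positive eigenvalue, so its determinant is nonnegative. That is,
\begin{equation}\label{eq:det}
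2uab+c\,\Delta(u,a,b)\ge0.
\end{equation}
Since $\Delta=2u(a+b)-u^2-(a-b)^2$ and the coefficients are bounded, we obtain $(a-b)^2\le Cu(a+b)$. This gives \eqref{eq:est1}.

By \eqref{eq:det} and \eqref{eq:S2} we have $S\ge4/x_{ij}-C$. Together with \eqref{eq:Sbound}, this gives \eqref{eq:est2}.

For \eqref{eq:est3}, assume $a\le b$. Applying \eqref{eq:est1} with the roles of the indices permuted, we get $|\sqrt u-\sqrt b|\le C\sqrt a$. Hence $u\le Cb$ and $|u-b|\le C\sqrt{ab}$, and therefore
\[
|V_l(i,j)|=\Big|2-\frac ab+\frac{(u-b)(u+b)}{ab}\Big|\le C\sqrt{b/a}\le C\big(1+\sqrt{u/a}\big).
\]
The last step uses \eqref{eq:est1}. Now apply \eqref{eq:est2} to $a$ and to $u$, and use \eqref{eq:RV}.
\end{proof}

By \eqref{eq:est3}, the derivative of $\sqrt{x_{ij}}$ is bounded by $C(T-t)^{-1/2}$. Thus $x(T)$ exists and
\begin{equation}\label{eq:rate}
\Big|\sqrt{x_{ij}(t)}-\sqrt{x_{ij}(T)}\Big|\le C\sqrt{T-t}.
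\end{equation}
Some coefficient of $x(T)$ vanishes, because $T$ is maximal. If $x_{ij}(T)=0$, then \eqref{eq:est1} gives $x_{il}(T)=x_{jl}(T)$ for all $l$. So the relation $x_{ij}(T)=0$ is an equivalence relation, and $x(T)$ descends to a Riemannian metric $\bar x$ on $\overline\F$. The matrix of $\bar x$ is a principal submatrix of $X(T)$, so it has at most one positive eigenvalue. This proves (i).

The horizontal space $\bigoplus_{i\not\sim j}\m_{ij}$ is orthogonal to the fibers of $\pi$. On it, the ratio between $x(t)$ and $\pi^*\bar x$ tends to $1$, while the diameter of the fibers tends to $0$. Projecting curves, and lifting curves horizontally, we conclude that $d_{x(t)}(p,q)-d_{\bar x}(\pi p,\pi q)\to0$ uniformly in $p,q\in\F$. This proves (ii).

\subsection{The limit of the rescaled fibers}\label{sec:blowup}
Put $\rho=T-t$ and $\tau=-\log\rho$. As variables we use $\rho$, the numbers $\xi_{ij}=x_{ij}/\rho$ for $i\sim j$, $i\ne j$, and the coefficients $x_{ij}$ for $i\not\sim j$. Let $R^I$ denote the expression \eqref{eq:ricci} for $\F_I$. With a prime denoting $d/d\tau$, the flow becomes
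\begin{equation}\label{eq:blowup}
\left\{
\begin{aligned}
\xi_{ij}'&=\xi_{ij}-R^I_{ij}(\xi)-\sum_{l\notin I}n_l\,\frac{\rho^2\xi_{ij}^2-(x_{il}-x_{jl})^2}{x_{il}x_{jl}}&&(i,j\in I),\\
x_{ij}'&=-\rho\sum_ln_lV_l(i,j)&&(i\not\sim j),\\
\rho'&=-\rho.
\end{aligned}
\right.
\end{equation}
If $i\not\sim j$, at most one of $x_{il}$ and $x_{jl}$ carries a factor $\rho$, so $\rho V_l(i,j)$ is analytic across $\rho=0$. Thus \eqref{eq:blowup} is an autonomous analytic system on the open set of $\R^{\binom s2+1}$ where the variables $\xi_{ij}$ and $x_{ij}$ are positive and $\rho$ is arbitrary. The system depends only on the partition.

Along our solution, $1/C\le\xi_{ij}\le C$ by \eqref{eq:est2} and \eqref{eq:rate}. By \eqref{eq:est1}, the sum over $l\notin I$ in \eqref{eq:blowup} is $O(\rho)$. In the coordinates $w_{ij}=\log\xi_{ij}$, equation \eqref{eq:Phi} now gives
\[
w'=\nabla E(w)+O(\rho).
\]
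Here $E$ is the sum of the functions $\Phi_1$ of the flag manifolds $\F_I$, and the gradient is taken for the constant inner product $\sum n_in_j\,dw_{ij}^2$.

Let $\widetilde E(w,\rho)=E(w)-K\rho^2$, with $K$ a large constant. Then
\[
\widetilde E'\ge\tfrac12\big(|\nabla E|^2+\rho^2\big)\ge C^{-1}\,|\nabla\widetilde E|\,|(w',\rho')|.
\]
By the \L ojasiewicz inequality, a bounded curve which satisfies this angle condition for an analytic function converges \cite[Theorem 2.2]{ama}. The limit of $w$ must be a critical point of $E$, so each limit $\xi^I$ is Einstein with $\lambda=1$.

Finally, Theorem \ref{thm:pinching} shows that $(\xi_{ij})_{i,j\in I}$ lies in the set $\cL_{Nt/(T-t)}$ of $\F_I$. Letting $t\to T$ and using \eqref{eq:E}, we get $\xi^I\in\cE$. This proves (iii) and Theorem \ref{thm:collapse}. Note that the corresponding orbit of \eqref{eq:blowup} converges to an equilibrium.

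\section{Instability of Einstein metrics}\label{sec:einstein}

We consider the variations $x_{ij}\mapsto e^{f_i+f_j}x_{ij}$, with $f\in\R^s$. When $x_{ij}=|y_i-y_j|^2$, this is how the coefficients change under a M\"obius transformation of the points $y_i$. In the spirit of Hersch's argument for the first eigenvalue \cite{hersch}, we center the configuration and add the second variations given by its coordinate functions. Set
\[
\kappa_l=N-n_l,\qquad m_l=n_l\kappa_l,\qquad\mu=\sum_lm_l=2\sum_{i<j}n_in_j.
\]

\begin{lemma}\label{lem:hessian}
Let $R(x)=\lambda x$. The Hessian of $\Phi_\lambda$ at $x$, evaluated on the vector $\delta w_{ij}=f_i+f_j$, equals $2H(f)$, where
\[
H(f)=\lambda\sum_lm_lf_l^2-N\sum_{i<j}\frac{n_in_j}{x_{ij}}(f_i-f_j)^2.
\]
\end{lemma}

\begin{proof}
Put
\[
P_l=n_l\sum_{\substack{i<j\\ i,j\ne l}}n_in_j\frac{x_{ij}}{x_{il}x_{jl}}.
\]
The second sum in \eqref{eq:S1} is $\sum_lP_l$, and the variation multiplies $P_l$ by $e^{-2f_l}$. As a function of $f$, therefore,
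\[
\Phi_\lambda=2N\sum_{i<j}\frac{n_in_j}{x_{ij}}e^{-f_i-f_j}-\sum_lP_le^{-2f_l}+\lambda\sum_lm_lf_l+\text{const}.
\]
The vanishing of the first derivatives at $f=0$ gives $2P_l=2N\sum_{j\ne l}n_ln_j/x_{lj}-\lambda m_l$. The second derivative in the direction $f$ is then
\[
2N\sum_{i<j}\frac{n_in_j}{x_{ij}}(f_i+f_j)^2-4\sum_lP_lf_l^2
=2N\sum_{i<j}\frac{n_in_j}{x_{ij}}\big((f_i+f_j)^2-2f_i^2-2f_j^2\big)+2\lambda\sum_lm_lf_l^2,
\]
which is $2H(f)$.
\end{proof}

The next estimate does not use the Einstein equation.

\begin{lemma}\label{lem:schur}
Let $s\ge3$. Assume that $x\in\cT$, or that all blocks have the same size. Then
\[
\sum_{i<j}m_im_jR_{ij}>\frac{N\mu^2}2.
\]
\end{lemma}

\begin{proof}
We first claim that, for distinct indices $i,j,l$,
\begin{multline}\label{eq:triple}
\kappa_i\kappa_jV_l(i,j)+\kappa_i\kappa_lV_j(i,l)+\kappa_j\kappa_lV_i(j,l)\\
\ge2(\kappa_i\kappa_j+\kappa_i\kappa_l+\kappa_j\kappa_l)-\kappa_i^2-\kappa_j^2-\kappa_l^2.
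\end{multline}
If $x\in\cT$, orient the sides of the triangle $ijl$ cyclically, and let $e_i,e_j,e_l$ be the unit vectors along the sides opposite to $i,j,l$. Then $e_i\cdot e_j=-\cos\theta_l$, and similarly for the other pairs. By \eqref{eq:cos}, the claim is Wolstenholme's inequality $|\kappa_ie_i+\kappa_je_j+\kappa_le_l|^2\ge0$.

If all blocks have the same size, the claim says that $V_l(i,j)+V_j(i,l)+V_i(j,l)\ge3$. With $u=x_{ij}$, $a=x_{il}$, $b=x_{jl}$, this becomes, after clearing denominators, Schur's inequality
\[
u(u-a)(u-b)+a(a-u)(a-b)+b(b-u)(b-a)\ge0,
\]
which holds for all positive numbers.

Multiply \eqref{eq:triple} by $n_in_jn_l$ and sum over all triples. Add the terms $2(n_i+n_j)m_im_j$, which come from $l\in\{i,j\}$ in \eqref{eq:RV}. Since the sum of $n_in_j$ over the pairs not containing $l$ is $\mu/2-m_l$, we obtain
\begin{align*}
\sum_{i<j}m_im_jR_{ij}&\ge2N\sum_{i<j}m_im_j-\sum_lm_l(N-n_l)\Big(\frac\mu2-m_l\Big)\\
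&=\frac{N\mu^2}2+\sum_lm_ln_l\Big(\frac\mu2-m_l\Big).
\end{align*}
The last sum is positive for $s\ge3$.
\end{proof}

We conclude:

\begin{theorem}\label{thm:unstable}
Let $s\ge3$ and let $x\in\cL$ satisfy $R(x)=\lambda x$. Assume that $x\in\cT$, or that all blocks have the same size. Then $x$ is unstable, and the Hessian of $\Phi_\lambda$ at $x$ has at least two positive eigenvalues.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:E}, we can write $x_{ij}=|y_i-y_j|^2$ with $y_i\in\R^d$. Translate the points so that $\sum_lm_ly_l=0$. Then $\mu\sum_lm_l|y_l|^2=\sum_{i<j}m_im_jx_{ij}$. Let $f^1,\dots,f^d\in\R^s$ be the coordinate functions of the configuration. By the Einstein equation and Lemma \ref{lem:schur},
\[
\sum_{k=1}^dH(f^k)=\lambda\sum_lm_l|y_l|^2-N\sum_{i<j}n_in_j=\frac1\mu\sum_{i<j}m_im_jR_{ij}-\frac{N\mu}2>0.
\]
So $H(f)>0$ for some $f=f^k$. Since $\sum_{i<j}n_in_j(f_i+f_j)=\sum_lm_lf_l=0$, the variation given by $f$ preserves the volume, and along it $\Phi_\lambda-S$ is constant. By Lemma \ref{lem:hessian}, $S$ has positive second derivative along this variation.

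Moreover, $H(\one)=\lambda\mu>0$, and $\one$ is $H$-orthogonal to $f$. Hence $H$ is positive definite on a plane, and the last assertion follows from Lemma \ref{lem:hessian}.
\end{proof}

This proves Theorem \ref{main2}.

\section{Basins of attraction}\label{sec:basins}

\subsection{Simple collapses}
To describe the merging of the blocks $1$ and $2$, we use the coordinates
\[
r=x_{12},\qquad\eta_l=\frac{x_{1l}-x_{2l}}r\quad(l\ge3),\qquad\bar x=(x_{kl})_{2\le k<l}.
\]
We regard them as defined on the open set where $\bar x$ and the numbers $x_{1l}=x_{2l}+r\eta_l$ are positive, with $r$ of any sign. On the hypersurface $r=0$, we interpret $\bar x$ as a metric on the flag manifold with blocks $n_1+n_2,n_3,\dots,n_s$.

\begin{lemma}\label{lem:chart}
In these coordinates, the vector field \eqref{eq:flow} extends analytically across $r=0$, where it satisfies $\dot r=-2(n_1+n_2)$.
\end{lemma}

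\begin{proof}
From \eqref{eq:V} we get
\[
\dot r=-2(n_1+n_2)-r^2\sum_{k\ge3}n_k\frac{1-\eta_k^2}{x_{1k}x_{2k}}
\]
and, for $l\ge3$,
\[
V_2(1,l)=2+2\eta_l+r\,\frac{\eta_l^2-1}{x_{2l}},\qquad
V_1(2,l)=2-2\eta_l+r\,\frac{\eta_l^2-1}{x_{1l}}.
\]
No other $V_k(i,j)$ has $r$ in its denominator, so the equations for $r$ and $\bar x$ are analytic. For distinct $k,l\ge3$ we have
\[
V_k(1,l)-V_k(2,l)=rB_{kl},
\]
where $B_{kl}$ is a linear combination of $\eta_k$ and $\eta_l$ whose coefficients are analytic functions of the positive numbers $x_{1k},x_{2k},x_{1l},x_{2l},x_{kl}$. In the equation
\[
r\dot\eta_l=-(R_{1l}-R_{2l})-\eta_l\dot r
\]
the two terms $\mp2(n_1+n_2)\eta_l$ cancel, and we can divide by $r$. The result is
\begin{equation}\label{eq:eta}
\dot\eta_l=(1-\eta_l^2)\Big(\frac{n_2}{x_{2l}}-\frac{n_1}{x_{1l}}\Big)-\sum_{\substack{k\ge3\\ k\ne l}}n_kB_{kl}+r\eta_l\sum_{k\ge3}n_k\frac{1-\eta_k^2}{x_{1k}x_{2k}},
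\end{equation}
which is analytic.
\end{proof}

\begin{definition}\label{def:simple}
Let $\cS_{12}$ be the set of metrics whose forward orbit under the extended vector field reaches the hypersurface $r=0$. Let $\Pi_{12}(x)$ be the value of $\bar x$ at that moment. Define $\cS_{ij}$ and $\Pi_{ij}$ in the same way for the other pairs. A metric in $\cS_{ij}$ is said to have a \emph{simple collapse}.
\end{definition}

For $s=2$ every metric has a simple collapse, and its limit is a point. By Lemma \ref{lem:chart}, orbits cross $r=0$ transversally. Hence $\cS_{12}$ is open, and the map sending a metric to its point of arrival is an analytic submersion onto the hypersurface. Forgetting $\eta$, we see that \emph{$\Pi_{12}$ is an analytic submersion}. We also have $x_{12}(t)/(T-t)\to2(n_1+n_2)$ on $\cS_{12}$, while the other coefficients have positive limits. The next lemma gives the converse in $\cL$.

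\begin{lemma}\label{lem:simple}
If $x(0)\in\cL$ and $x_{12}$ is the only coefficient that vanishes at time $T$, then $x(0)\in\cS_{12}$.
\end{lemma}

\begin{proof}
By \eqref{eq:est1} we have $r|\eta|^2\le C$, and then \eqref{eq:est2} gives $|\eta|\le C(T-t)^{-1/2}$. The coefficients other than $r$ stay in a compact subset of $(0,\infty)$. So \eqref{eq:eta} implies
\[
|\dot\eta|\le C(1+|\eta|^2)\le C(T-t)^{-1/2}(1+|\eta|).
\]
By Gronwall's inequality $\eta$ is bounded. Then $\dot\eta$ is bounded too, so $\eta$ converges and the orbit reaches $r=0$ at time $T$.
\end{proof}

\subsection{The remaining collapses}

\begin{proposition}\label{prop:null}
The metrics in $\cL\cap\cT$ without a simple collapse form a set of measure zero. If all blocks have the same size, the same holds in $\cL$.
\end{proposition}

\begin{proof}
Let $x(0)$ be such a metric, and consider the partition given by Theorem \ref{thm:collapse}. By Lemma \ref{lem:simple}, either some class has at least three elements, or at least two classes have two elements. There are finitely many partitions, so we may fix one.

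The corresponding orbit of \eqref{eq:blowup} converges to an equilibrium $z$, at which $\rho=0$ and $x_{il}=x_{jl}$ whenever $i\sim j\not\sim l$. The sum over $l\notin I$ in the first equation of \eqref{eq:blowup} vanishes to second order at $z$. Thus the linearization at $z$ is block triangular. In the coordinates $w=\log\xi$, one of its diagonal blocks is the Hessian of $E$, which is the direct sum of the Hessians of $\Phi_1$ at the Einstein metrics $\xi^I$.

A class with two elements contributes one positive eigenvalue, since $H(\one)>0$. A class with at least three elements contributes at least two, by Theorem \ref{thm:unstable} applied to $\F_I$. In either case, $z$ belongs to the set $Z$ of equilibria of \eqref{eq:blowup} which have at least two eigenvalues with positive real part.

Apply the center-stable manifold theorem \cite[Theorem III.7]{shub} to the time-one map of \eqref{eq:blowup}. Every $z\in Z$ has an open neighborhood $B_z$, and a $C^1$ submanifold $W_z$ of codimension at least $2$, such that any point whose forward orbit stays in $B_z$ lies in $W_z$. Countably many of the sets $B_z$ cover $Z$. An orbit converging to a point of $Z$ eventually stays in one of them. Its initial point therefore lies in the preimage of one of countably many $W_z$ under an iterate of the time-one map.

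So these initial points lie in a countable union of $C^1$ submanifolds of dimension at most $\binom s2-1$. The metric $x(0)$ is recovered from the initial point by the smooth map which sets $x_{ij}=\rho\xi_{ij}$ for $i\sim j$ and keeps the other coefficients. The image of such a union in $\R^{\binom s2}$ has measure zero.
\end{proof}

\subsection{Successive collapses}
Define sets of metrics $\cG$ by induction on the number of blocks. For $s=2$, let $\cG$ consist of all invariant metrics. For $s\ge3$, let
\[
\cG=\bigcup_{i<j}\{x\in\cS_{ij}:\ \Pi_{ij}(x)\in\cG\}.
\]
These are the metrics for which the restarted flow has $s-1$ simple collapses. Each of them determines an order of merging the blocks, and the number of such orders is $\prod_{k=2}^s\binom k2=s!(s-1)!/2^{s-1}$.

Summarizing:

\begin{theorem}\label{thm:generic}
The set $\cG$ is open, and $(\cL\cap\cT)\setminus\cG$ has measure zero. Every order of merging occurs on a nonempty open subset of $\cE\cap\cT$.
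\end{theorem}

\begin{proof}
We use induction on $s$, the case $s=2$ being trivial. The metrics with a given order of merging form an open set, because the sets $\cS_{ij}$ are open and the maps $\Pi_{ij}$ are continuous.

Let $x\in(\cL\cap\cT)\setminus\cG$. By Proposition \ref{prop:null}, we may assume that $x\in\cS_{ij}$ for some pair. By Theorem \ref{thm:collapse}, $\Pi_{ij}(x)$ then lies in the set $(\cL\cap\cT)\setminus\cG$ of the base, which has measure zero by induction. The preimage of a null set under a submersion is a null set. This proves the second assertion.

Finally, consider an order which starts with the pair $\{1,2\}$. By induction, there is a nonempty open set $U$ of metrics on the base, contained in the interior of $\cE\cap\cT$, which realizes the rest of the order. Take $\bar x\in U$ and write $\bar x_{kl}=|y_k-y_l|^2$, with affinely independent points $y_2,\dots,y_s$. Replace $y_2$ by the two points $y_2\pm\epsilon e$, where $e$ is a unit vector in a new orthogonal direction.

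The resulting metric $x^\epsilon$ on $\F$ has $x_{12}=4\epsilon^2$ and $x_{1l}=x_{2l}=\bar x_{2l}+\epsilon^2$. Its points are affinely independent, and for small $\epsilon$ all its triangle inequalities are strict. So it lies in the interior of $\cE\cap\cT$. In the coordinates of Lemma \ref{lem:chart}, $x^\epsilon$ tends to $(0,0,\bar x)$ as $\epsilon\to0$. Hence $x^\epsilon\in\cS_{12}$ and $\Pi_{12}(x^\epsilon)\in U$ for small $\epsilon$, and the same holds in a neighborhood of $x^\epsilon$.
\end{proof}

Theorem \ref{thm:collapse}, Proposition \ref{prop:null} and Theorem \ref{thm:generic} together prove Theorem \ref{main3}.

\begin{example}
Let $s=3$. Then $\tr X=0$ and $\det X=2x_{12}x_{13}x_{23}>0$, so every invariant metric is Lorentzian. In the notation of \cite[Section 5.1]{gmpss}, the region $\cT$ projects to the triangle $KLM$, and the sets $\cS_{ij}$ are the basins of attraction of its three vertices. The four Einstein metrics lie in $\cT$, and Theorem \ref{thm:unstable} recovers their instability without solving the Einstein equations.
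\end{example}

\begin{remark}\label{rem:open}
The Lorentzian condition is used twice: to control the collapse in Section \ref{sec:collapse}, and to produce the test variations in Theorem \ref{thm:unstable}. The triangle inequalities are needed only for \eqref{eq:triple}, when the blocks have different sizes. We do not know whether every invariant Einstein metric on $\F$ is unstable when $s\ge4$. By Theorem \ref{main2}, a stable one would have to violate a triangle inequality or have a matrix with at least two positive eigenvalues. On a full flag manifold it would have to have at least two positive eigenvalues.
\end{remark}

\end{document}
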